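\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Que}[Theo]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Ex}[Theo]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pfd}{\mathrm{perfd}}

\title{A Hilbert-Kunz multiplicity in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Hilbert-Kunz multiplicity $e^{(p)}$ for modules of finite length
over reduced equidimensional singularities of any dimension over a $p$-adic
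field. It depends only on the completed local ring, it detects regularity, and
it is a lower bound for the Hilbert-Kunz multiplicity of every flat reduction to
characteristic $p$. For normal graded rings of dimension two, and for normal
graded rings of any dimension with an expanding endomorphism, it is independent
of $p$ and equals the limit of the Hilbert-Kunz multiplicities of the
reductions.
\end{abstract}

\maketitle

\section*{Introduction}
Let $R$ be a $d$-dimensional local ring of characteristic $p>0$ and let $M$ be
an $R$-module of finite length. Its \emph{Hilbert-Kunz multiplicity} is
\[
e_{HK}(M)=\lim_{e\to+\infty}\frac{l(F^{e*}M)}{p^{ed}},
\]
where $l$ denotes length and $F^{e*}$ is the iterated Frobenius functor
\cite{Mon83,Sei89}. It is an old problem to find a counterpart of this number in
characteristic zero.

The usual proposal is to take the limit over the reductions modulo large primes.
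This limit exists in graded dimension two, by Trivedi \cite{Tri07} for ideals and
by Brenner and Caminata \cite{BC} for modules. There it agrees with an invariant
defined by Brenner \cite{Bre04} through Harder-Narasimhan filtrations. It also
exists for diagonal hypersurfaces \cite{GM10} and simple singularities
\cite{Cas26}. In general its existence is open, even for hypersurfaces (see
\cite{Cas26}). One can always take a lower limit or an ultralimit, but by
construction these ignore any single prime.

In this paper we use one prime instead of infinitely many. Cai, Lee, Ma, Schwede
and Tucker \cite{CLMST} defined a perfectoid Hilbert-Kunz multiplicity $h_L$ for
complete local rings $L$ of mixed characteristic. Dai and Yang \cite{DY26} proved
that it does not depend on the choice of parameters. It is an invariant of the
integral ring $L$, and it changes if one changes $L$ while keeping the
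singularity of $L[1/p]$. We study the growth rate
\[
\sigma_L(\cM)=\lim_{s\to+\infty}\frac{h_L(\cM/p^s\cM)}{s}.
\]
Our first result, Theorem \ref{intrinsic}, is that this rate forgets $L$. It
depends only on the completed local rings of $L[1/p]$ and on $\cM[1/p]$. This
defines a multiplicity $e^{(p)}_R(M)$ for singularities $R$ of any dimension over
a $p$-adic field. Every finitely generated field of characteristic zero embeds in
such a field, for every $p$. The new multiplicity obeys the usual rules of
Hilbert-Kunz theory (Proposition \ref{rules}), and its value on the residue field
is $1$ exactly when $R$ is regular (Theorem \ref{regular}).

The second result is a semicontinuity theorem across characteristics. For a ring
over $\Z$, with fibers indexed by $0$ and by the primes, Theorem
\ref{specialization} gives
\[
e^{(p)}(M_0)\leq e_{HK}(M_p)\qquad\text{for every prime }p.
\]
The fiber at $p$ need not be normal or even reduced.

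Finally we compare $e^{(p)}$ with the limit. In graded dimension two (Theorem
\ref{dimtwo}), and in every dimension for rings with an expanding endomorphism
(Theorem \ref{endo}), we prove
\[
e^{(p)}(M_0)=\lim_{p'\to+\infty}e_{HK}(M_{p'})\qquad\text{for every prime }p.
\]
In these cases the limit can therefore be computed at any one prime, including a
prime of bad reduction. We do not prove that the limit exists in general, and we
do not know whether $e^{(p)}$ is always independent of $p$ and of the $p$-adic
embedding.

\section{Normalized length}
We collect the facts that we need from \cite{BS22,CLMST,DY26}. Fix a prime $p$
and put $k=\overline{\mathbb{F}}_p$, $W=W(k)$ and $K_0=W[1/p]$. Let
$A=W[[t]]=W[[t_1,\dots,t_d]]$ with $d\geq1$. We write $(t^a)$ for
$(t_1^a,\dots,t_d^a)$. Choose compatible roots, put
$A_n=A[p^{1/p^n},t_1^{1/p^n},\dots,t_d^{1/p^n}]$, and let $X$ be the $p$-adic
completion of $\bigcup A_n$. This is a perfectoid ring.

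Faltings' \emph{normalized length} $\lambda$ is defined on $X$-modules killed by
a power of $(p,t)$. On finitely presented modules it is given by
\[
\lambda(X\otimes_{A_n}Q)=p^{-n(d+1)}\,l_{A_n}(Q).
\]
For a finitely generated module it is the infimum over the finitely presented
covers with the same generators. In general it is the supremum over the finitely
generated submodules. It is additive on short exact sequences and continuous for
directed unions. The same construction, with the factor $p^{-nd}$, gives a length
$\overline\lambda$ over $\overline X=k[[t]]_{\mathrm{perf}}$.

We use the following results of Bhatt and Scholze
\cite[Theorems 7.4, 10.9, 10.11 and Proposition 8.13]{BS22}. Let $P$ be a
perfectoid ring and let $E$ be a finite, finitely presented $P$-algebra.
\begin{itemize}
\item[(P1)] There is a universal perfectoid $E$-algebra $E_\pfd$. If $P\to E$ is
onto, then so is $P\to E_\pfd$. The $p$-completed tensor product of two
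perfectoid $P$-algebras is perfectoid.
\item[(P2)] If $E[1/g]$ is \'etale over $P[1/g]$, then every
$\gamma\in\ker(P\to(P/g)_\pfd)$ multiplies $E_\pfd/p$ into a finitely generated
$P$-submodule.
\end{itemize}

By a \emph{model} we mean a reduced ring $L$ which is finite and torsion-free
over some $A$ as above. We put $B(L)=(L\otimes_AX)_\pfd$ and, for an $L$-module
$Q$ of finite length,
\[
h_L(Q)=\lambda(B(L)\otimes_LQ).
\]

\begin{Theo}[Dai--Yang {\cite[Theorem A and Section 3]{DY26}}]\label{DY}
Let $L$ be a model.
\begin{enumerate}
\item The function $h_L$ is independent of $t$ and of the chosen roots.
\item $h_L(Q)=\sum_{\mathfrak q}h_{L/\mathfrak q}(Q/\mathfrak qQ)$, where
$\mathfrak q$ runs over the minimal primes of $L$.
\item If $L\subseteq L'$ is a finite extension of domains, then
$h_{L'}(L'\otimes Q)=[L':L]\,h_L(Q)$.
\item If $L$ is regular, then $h_L(Q)=l(Q)$.
\item If $L$ has rank $r$ over $A$, then
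$\lambda(B(L)\otimes_XN)=r\lambda(N)$ for every $X$-module $N$ of finite
normalized length.
\end{enumerate}
\end{Theo}

A \emph{lattice} is an $L$-module $\cM$ which is finitely generated over $W$. We
allow torsion. The function $h_L$ is subadditive on right exact sequences, so
$s\mapsto h_L(\cM/p^s\cM)$ is subadditive.

\begin{Def}
The \emph{perfectoid slope} of a lattice $\cM$ is
\[
\sigma_L(\cM)=\lim_{s\to+\infty}\frac{h_L(\cM/p^s\cM)}{s}
=\inf_{s\geq1}\frac{h_L(\cM/p^s\cM)}{s}.
\]
\end{Def}

If $\cM\to\cM'$ has a cokernel $Q$ of finite length, then
$h_L(\cM'/p^s)\leq h_L(\cM/p^s)+h_L(Q)$. Hence $\sigma_L(\cM)$ depends only on
the $L[1/p]$-module $\cM[1/p]$.

\section{The Hilbert-Kunz multiplicity in characteristic zero}
The main step is to show that the slope does not change when the polydisc with
coordinates $t$ is shrunk. The device of bounding an image and a cokernel at the
same time is taken from \cite{DY26}.

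\begin{Lemma}\label{shrink}
Let $L$ be a model over $A=W[[t]]$ and let $\cM$ be a lattice killed by $(t^a)$.
For $c\geq0$ let $A'=W[[t']]$ be the $A$-algebra with $t_i=p^ct'_i$. Let $L'$ be
$L\otimes_AA'$ modulo its $A'$-torsion, and put
$\cM'=L'/(t'^a)\otimes_L\cM$. Then $L'$ is a model, $\cM'[1/p]=\cM[1/p]$, and
\[
\sigma_{L'}(\cM')=\sigma_L(\cM).
\]
\end{Lemma}

\begin{proof}
The fraction field of $A$ has characteristic zero, so $L'$ is reduced, of the
same rank $r$ as $L$. The localizations of $A$ at $(t)$ and of $A'$ at $(t')$
have the same completion. Therefore $L\otimes_AA'$ has no torsion at $(t')$, and
$\cM'[1/p]=\cM[1/p]$.

Choose roots with $t_i^{1/q}=p^{c/q}t_i'^{1/q}$ for all powers $q$ of $p$. This
gives a map $X\to X'$, and we write $\lambda'$ for the length over $X'$. Put
$B=B(L)$ and $B'=B(L')$. By (P1), the completion of $B\otimes_XX'$ is
$(L\otimes_AX')_\pfd$, and it maps onto $B'$.

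We claim that if $N$ is an $X/(t^a,p^s)$-module with $b$ generators, then
\begin{equation}\label{basechange}
\lambda'\bigl(N\otimes_XX'/(t'^a)\bigr)\leq\lambda(N)+b\,cda^{d+1}.
\end{equation}
By passing to the infimum we may assume $N=X\otimes_{A_n}Q$, where $Q$ has $b$
generators. Put $q=p^n$. The rings $A_n/(t^a)$ and $A'_n/(t'^a)$ are free of rank
$(aq)^d$ over $W[p^{1/q}]$. In the monomial bases the map between them is
diagonal, with entries dividing $p^{cda}$. So the cokernel of
$Q\to Q\otimes A'_n/(t'^a)$ has length at most $b(aq)^dcdaq$. Dividing by
$q^{d+1}$ proves the claim.

Now choose a presentation $\psi:L^v\to L^u$ of $\cM$. Let $I_s$ and $C_s$ be the
image and the cokernel of $\psi$ over $B/(t^a,p^s)$. Let $I'_s$ and $C'_s$ be
those over $B'/(t'^a,p^s)$. By Theorem \ref{DY}(5),
\begin{equation}\label{sums}
\lambda(I_s)+\lambda(C_s)=ura^ds=\lambda'(I'_s)+\lambda'(C'_s).
\end{equation}
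Let $\varepsilon>0$. The module $B'/(t'^a,p)$ has finite normalized length and is
spanned over $X'$ by the image of $B$. Hence there is a finite set $w\subset B$
whose span has colength at most $\varepsilon$. Filtering by powers of $p$, we see
that its span in $B'/(t'^a,p^s)$ has colength at most $\varepsilon s$.

Let $N\subseteq C_s$ be the $X$-span of the $u|w|$ elements obtained by placing
an element of $w$ in one coordinate. Their $X'$-span in $C'_s$ is a quotient of
$N\otimes X'/(t'^a)$ and has colength at most $u\varepsilon s$. So
\eqref{basechange} gives
\[
\lambda'(C'_s)\leq\lambda(C_s)+u|w|cda^{d+1}+u\varepsilon s.
\]
Since $w$ does not depend on $s$, we get
$\lambda'(C'_s)\leq\lambda(C_s)+o(s)$. The modules $I_s$ and $I'_s$ are quotients
of $B^v$ and $B'^v$, so the same argument gives
$\lambda'(I'_s)\leq\lambda(I_s)+o(s)$. Together with \eqref{sums} this yields
$\lambda'(C'_s)=\lambda(C_s)+o(s)$, as required.
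\end{proof}

A \emph{germ} is a reduced equidimensional ring
$(R,\m)=K\{y_1,\dots,y_n\}/\mathfrak a$ of dimension $d\geq1$. Here $K$ is finite
over $K_0$ and the braces denote convergent power series. Let $t$ be a system of
parameters of $R$. Then $R$ is finite and torsion-free over
\[
K_0\{t\}=\bigcup_cA^{(c)}[1/p],\qquad A^{(c)}=W[[t/p^c]].
\]
A \emph{$t$-order} is a finite $A^{(c)}$-subalgebra $L\subseteq R$, for some $c$,
with $L\otimes_{A^{(c)}}K_0\{t\}=R$. Orders are local models. They exist: $R$
descends to a finite algebra over some $A^{(c)}[1/p]$, and suitable $p$-power
multiples of its generators generate an order in $R$. Increasing $c$ replaces an
order $L$ by the ring $L'$ of Lemma \ref{shrink}, which is again an order.

Every finite subset of $R$ lies in $L[1/p]$ once $c$ is large. Moreover,
\begin{equation}\label{small}
\text{every finite subset of $\m$ lies in $pL$ for some $t$-order $L$.}
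\end{equation}
Indeed, an element $y\in\m$ satisfies a monic equation whose lower coefficients
are in the maximal ideal of $K_0\{t\}$. For large $c$ these coefficients are
highly divisible by $p$ in $A^{(c)}$. Then $y/p$ is integral over $A^{(c)}$ and
can be adjoined to $L$.

Let $M$ be an $R$-module of finite length. It contains an $L$-lattice $\cM$ with
$\cM[1/p]=M$, and we put
\[
e^t(M)=\sigma_L(\cM)/[K:K_0].
\]
This does not depend on the $t$-order. By Lemma \ref{shrink} we may increase $c$.
Two orders then agree after inverting $p$, and Theorem \ref{DY}(2),(3) compares
both with the order that they generate.

\begin{Theo}\label{intrinsic}
The number $e^{(p)}_R(M):=e^t(M)$ is independent of $t$. It depends only on the
$K$-algebra $\widehat R$ and the module $M$. For every model $L$ and every
lattice $\cM$ we have
\begin{equation}\label{local}
\sigma_L(\cM)=\sum_x[\kappa(x):K_0]\,e^{(p)}_{R_x}(\cM_x),
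\end{equation}
where $x$ runs over the support of $\cM[1/p]$, and $R_x$ is a germ with the same
completion as the local ring of $L[1/p]$ at $x$.
\end{Theo}

\begin{proof}
Suppose first that $L$ is any model over $W[[t]]$, that $R$ is a local factor of
$L\otimes K_0\{t\}$, and that $M=\cM[1/p]$ is an $R$-module. Then
\begin{equation}\label{factor}
\sigma_L(\cM)=[K:K_0]\,e^t(M).
\end{equation}
To see this, use Lemma \ref{shrink} to shrink until the idempotent defining $R$
lies in $L[1/p]$. The components of $L$ on which it vanishes contribute nothing
to the slope. The other components make up the image of $L$ in $R$, which is a
$t$-order.

Next let $L$ be a $t$-order, and let $u_1,\dots,u_d\in L\cap\m$ be such that
$(p,u)$ is a system of parameters of $L$. Then $L$ is a model over $W[[u]]$. The
two maps $W[[u]]\to R$, through $L$ and through $K_0\{u\}$, agree modulo all
powers of $\m$, so they agree. The resulting map
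$L\otimes_{W[[u]]}K_0\{u\}\to R$ identifies one local factor with $R$, since it
does so modulo all powers of $(u)$. By Theorem \ref{DY}(1) and \eqref{factor},
\begin{equation}\label{switch}
e^u=e^t.
\end{equation}

Now let $t$ and $t'$ be arbitrary systems of parameters. Multiplying a system by
a power of $p$ does not change its invariant. So we may assume that there is a
$t$-order $L$ over $W[[t]]$ with $t'_i\in pL$ for all $i$. Choose $N$ with
$t_i^N\in\m\cdot(t')$ and put $u_i=t_i^N+t'_i$. Then $u_i\equiv t_i^N$ modulo
$pL$, so $e^u=e^t$ by \eqref{switch}. On the other hand, $u=(1+\Theta)t'$ for a
matrix $\Theta$ with entries in $\m$. By \eqref{small} these entries lie in $pL'$
for an order $L'$ over some $W[[t'/p^c]]$. Then $u/p^c\equiv t'/p^c$ modulo
$pL'$, so $e^u=e^{t'}$ by \eqref{switch}. Hence $e^t=e^{t'}$.

By Artin approximation \cite{Art68}, a $K$-isomorphism between the completions of
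two germs agrees with an isomorphism of germs modulo any given power of the
maximal ideal. Such a power kills $M$, which proves the second assertion.

For \eqref{local} we may assume that $L$ is local and that $\cM[1/p]$ is
supported at one point $x$. Choose parameters $t$ vanishing at $x$, let $R_x$ be
the corresponding local factor of $L\otimes K_0\{t\}$, and apply \eqref{factor}.
\end{proof}

We call $e^{(p)}_R(M)$ the \emph{$p$-adic Hilbert-Kunz multiplicity} of $M$. When
$p$ is clear we write $e_R(M)$.

\begin{Prop}\label{rules}
Let $R$ be a germ.
\begin{enumerate}
\item $e_R$ is additive on direct sums and subadditive on right exact sequences.
\item If $R$ is regular, then $e_R(M)=l(M)$.
\item $e_R(M)=\sum_{\mathfrak q}e_{R/\mathfrak q}(M/\mathfrak qM)$, where
$\mathfrak q$ runs over the minimal primes.
\item If $R\subseteq S$ is a finite extension of domains with residue fields
$K\subseteq K'$, then $[K':K]\,e_S(S\otimes M)=[S:R]\,e_R(M)$.
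\item $e_R(M)$ is unchanged by finite extensions of $K$.
\item If $I$ is a parameter ideal, then $e_R(R/I)$ is its Hilbert-Samuel
multiplicity.
\end{enumerate}
\end{Prop}

\begin{proof}
Part (1) follows from the definition. Parts (2), (3) and (4) follow from Theorem
\ref{DY}(4), (2) and (3), applied to orders with $c$ large. For (5), apply (3)
and (4) to the components of $R\otimes_KK'$. For (6), apply (2), (3) and (4) to
$K\{t\}\subseteq R$, where $I=(t)$.
\end{proof}

By (5), the multiplicity is defined at every closed point of a reduced
equidimensional variety over the algebraic closure $C$ of $K_0$. The next lemma
lets us use diagram chases.

\begin{Lemma}\label{functor}
For every germ $R$ there are an abelian category with an additive real-valued
length, positive on non-zero objects, and a right exact functor $T$ from
$R$-modules of finite length to this category, such that $T(M)$ has length
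$e_R(M)$.
\end{Lemma}

\begin{proof}
Fix an order $L$ and a non-principal ultrafilter. Consider sequences $(Q_s)_s$ of
$X$-modules with $\lambda(Q_s)=O(s)$. Define the length of such a sequence as the
ultralimit of $\lambda(Q_s)/(s[K:K_0])$, and divide by the Serre subcategory of
objects of length zero. The functor $\cM\mapsto(B(L)\otimes\cM/p^s)_s$ is right
exact. If a map of lattices becomes bijective after inverting $p$, then it
induces a map with zero cokernel between objects of equal length, hence an
isomorphism. So the functor factors through $\cM\mapsto\cM[1/p]$.
\end{proof}

The following proof adapts ideas of Lech \cite{Lec64} and of Huneke and Yao
\cite{HY02}. Compare also \cite[Theorem E]{CLMST}.

\begin{Theo}\label{regular}
Let $R$ be a germ with residue field $K$. Then $e_R(K)\geq1$, with equality if
and only if $R$ is regular.
\end{Theo}

\begin{proof}
By Proposition \ref{rules}(3) we may assume that $R$ is a domain, of rank $r$
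over $K\{t\}$. Choose $0\neq g\in K\{t\}$ and a free submodule $F\subseteq R$
with $gR\subseteq F$. After a linear change of coordinates,
$g\notin(t_1,\dots,t_{d-1})$. Put
\[
\mathfrak b=(t_1^N,\dots,t_{d-1}^N)R,\qquad
\mathfrak a=\mathfrak b:t_d^\infty,\qquad I=\mathfrak a+(t_d^2).
\]
Then $g\mathfrak a\subseteq\mathfrak b$, so $I\subseteq\m^2$ for large $N$ by the
Artin-Rees lemma. The module $R/\mathfrak a$ is free of rank $rN^{d-1}$ over
$K\{t_d\}$, and $\mathfrak a/\mathfrak b$ has finite length. Therefore, for all
$n$,
\[
n\,l(R/I)=2nrN^{d-1}=e_R\bigl(R/(\mathfrak b,t_d^{2n})\bigr)
\leq e_R(\mathfrak a/\mathfrak b)+n\,e_R(R/I).
\]
Thus $l(R/I)\leq e_R(R/I)\leq l(R/I)e_R(K)$, which gives $e_R(K)\geq1$.

Suppose that $e_R(K)=1$ and let $v$ be the embedding dimension. Then
$e_R(R/\m^2)\geq e_R(R/I)-l(\m^2/I)=1+v$, so $e_R(R/\m^2)=1+v$. Choose generators
$x_1,\dots,x_v$ of $\m$ such that the first $d$ form a reduction. Let
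$S=R[y_1,\dots,y_v]$ be a domain with $y_i^n=x_i$, and put
$\overline e=e_S/[S:R]$. For $U=T(S/\m^2S)$, the surjection
$(U/\m U)^v\to\m U$ is an isomorphism, by comparing lengths. So the $x_i$ are
independent on $U$ in the sense of Lech: every relation $\sum x_iu_i=0$ has its
coefficients in $(x)U$.

Lech's lemma says that if $ab,x_2,\dots,x_v$ is independent, then so are
$a,x_2,\dots,x_v$ and $b,x_2,\dots,x_v$, and their colengths add up to the
colength of the first sequence. Its proof is a diagram chase, which applies to
$U$. Repeated use gives $\overline e(S/(y))=n^{-v}$.

Put $z=(y_1,\dots,y_d)$. Each $y_i$ is integral over $(z)$. So there are an order
$L$ of $S$ over some $W[[z']]$, with $z'=z/p^c$, and an integer $j$ such that all
$p^jy_i$ lie in $L$ and are integral over $(z')L$. The ideal $I_s=(z',p^s)L$ has
$d+1$ generators. By Heitmann's Brian\c{c}on-Skoda theorem
\cite[Theorem 4.2]{Hei01}, the integral closure of $I_s^{d+1}$ lies in the
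extended plus closure of $I_s$. Ideals of finite colength with the same extended
plus closure have the same value of $h_L$ \cite[Theorem F]{CLMST}. Hence
$h_L(L/I_s)=h_L(L/(I_s+(p^jy)^{d+1}))$ for all $s$. Taking slopes, we obtain
\[
n^{-d}\leq\overline e(S/(z))=\overline e\bigl(S/((z)+(y)^{d+1})\bigr)
\leq\binom{v+d}{d}n^{-v}.
\]
This holds for all $n$, so $v=d$. The converse is Proposition \ref{rules}(2).
\end{proof}

\section{Specialization to characteristic $p$}

\begin{Theo}\label{specialization}
Let $L$ be a model and let $\cM$ be a lattice. Then
\[
\sum_x[\kappa(x):K_0]\,e^{(p)}_{R_x}(\cM_x)\;\leq\;h_L(\cM/p\cM)\;\leq\;
e_{HK}(\cM/p\cM),
\]
where the last multiplicity is taken over $L/pL$.
\end{Theo}

\begin{proof}
The first inequality follows from \eqref{local}, because the slope is an infimum.
We prove the second.

By Theorem \ref{DY} and the associativity formula for $e_{HK}$, both sides are
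additive over the components of $L$, and both are multiplied by the degree in a
finite extension of domains. So we may assume that $L$ is a normal domain, and we
may enlarge it. By Epp's theorem \cite{Epp73}, after a finite extension of the
constants and normalization, $L$ contains a discrete valuation ring $V$, finite
over $W$, whose uniformizer $\pi$ is a uniformizer at all height one primes of
$L$ containing $p$. The theorem applies because $k$ is the largest perfect
subfield of the residue fields of these primes.

Now $L/\pi$ is reduced and equidimensional. By the Cohen-Gabber theorem
\cite[Th\'eor\`eme 7.1]{GO08} we can choose $t$ such that $L/\pi$ is generically
\'etale over $k[[t]]$. Then $L[1/g]$ is \'etale over $V[[t]][1/g]$ for some
$g\in V[[t]]$ with non-zero image $\overline g\in k[[t]]$.

Put $P=B(V[[t]])$ and $B=B(L)=(L\otimes_{V[[t]]}P)_\pfd$. Put
$N=B\otimes_L\cM/p\cM$, and choose $a$ such that $(t^a)$ kills $\cM/p\cM$. A bar
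denotes the quotient by all the elements $p^{1/q}$, where $q$ runs over the powers
of $p$. By (P1) we have $\overline P=\overline X$ and
$\overline B=(L/\pi)_{\mathrm{perf}}$. The module $\overline N$ is the increasing
union of the images of
$\overline X\otimes_{k[[t^{1/q}]]}((L/\pi)^{1/q}\otimes_L\cM)$. Therefore
\begin{equation}\label{perf}
\overline\lambda(\overline N)\leq e_{HK}(\cM/\pi\cM),
\end{equation}
where the multiplicity is taken over $L/\pi$.

If $Q$ is a finitely presented $P/(t^a)$-module, then
\begin{equation}\label{thin}
q\,\lambda(Q/p^{1/q}Q)=[V:W]\,\overline\lambda(\overline Q)
\qquad\text{for }q\gg0.
\end{equation}
Indeed, for $q=p^n$ large, a presentation matrix of $Q$ is congruent modulo
$p^{1/q}$ to a matrix over $A_n$. Since $A_n/p^{1/q}=k[[t^{1/q}]]$, the formula
follows from the definitions and Theorem \ref{DY}(5).

Let $\varepsilon>0$, let $r$ be the rank of $L$ over $W[[t]]$, and let $u$ be the
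number of generators of $\cM$. The image of $\ker(P\to(P/g)_\pfd)$ in
$\overline X$ is the radical of $(\overline g)$. So this kernel contains an
element $\gamma$ with image $\overline g^{1/p^j}$, for any given $j$. As in
\eqref{thin}, for $q\gg0$ we have
\[
q\,\lambda\bigl(B/(\gamma,t^a,p^{1/q})\bigr)
=r\,\overline\lambda\bigl(\overline X/(\overline g^{1/p^j},t^a)\bigr)
=rp^{-jd}\,l\bigl(k[[t]]/(\overline g,t^{ap^j})\bigr).
\]
We fix $j$ so large that this is at most $\varepsilon$. By (P2) there is a
finitely generated $P$-submodule $N_0\subseteq N$ containing $\gamma N$. Its image
in $N/p^{1/q}N$ has colength at most $u\varepsilon/q$.

Choose finitely many relations among the images in $\overline N$ of the
generators of $N_0$, enough to define an $\overline X/(t^a)$-module of normalized
length at most $\overline\lambda(\overline N)+\varepsilon$. Lift them to $P$. For
large $q$ they hold in $N/p^{1/q}N$. So \eqref{thin} gives
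\[
\lambda(N)\leq q\,\lambda(N/p^{1/q}N)
\leq[V:W]\bigl(\overline\lambda(\overline N)+\varepsilon\bigr)+u\varepsilon.
\]
Let $\varepsilon$ tend to $0$ and use \eqref{perf}. We obtain
$h_L(\cM/p\cM)\leq[V:W]\,e_{HK}(\cM/\pi\cM)=e_{HK}(\cM/p\cM)$.
\end{proof}

\section{The multiplicity in graded dimension $2$}
Let $R$ be a two-dimensional normal standard graded domain over $C$. Put
$Y=\mathrm{Proj}\,R$ and $D=\deg Y$, and fix linear parameters $t_1,t_2$.

A \emph{cover} is given by an integer $N$ and a finite extension $C(Y')$ of
$C(Y)$ containing $(t_2/t_1)^{1/N}$. Put $z_i=t_i^{1/N}$ and let $S$ be the
integral closure of $R$ in $C(Y')(z_1)$. Then $S$ is graded by $\frac1N\Z$, with
$S_a=H^0(Y',\cO(a))$. Here $\cO(1/N)$ is the pull-back of $\cO_{\mathbb P^1}(1)$
along $(z_1:z_2)$. The covers form a directed system.

We divide all slopes on $Y'$ by $\deg\cO_{Y'}(1)$. For a bundle $\cE$ of rank $r$
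we write $-\nu_1\geq\dots\geq-\nu_r$ for its Harder-Narasimhan slopes, repeated
according to rank. In characteristic zero they do not change under pull-back. On
$Y$, the Hilbert-Kunz slope of \cite{BC} is $\mu_{HK}(\cE)=D^2\sum_j\nu_j^2$.

The next lemma is in the spirit of the work of Brenner and St\"abler on dagger
closure \cite{BSt13}.

\begin{Lemma}\label{bundles}
Let $\cE$ be a bundle on a cover and let $\eta>0$ be rational. On a larger cover
there is an injective map $\bigoplus_{j=1}^r\cO(-\nu_j-\eta)\to\cE$.
\end{Lemma}

\begin{proof}
We show that if all slopes of $\cE$ exceed $-a$, then on a larger cover the maps
$\cO(-a)\to\cE$ generate $\cE$ generically. The lemma follows by applying this to
each step of the Harder-Narasimhan filtration.

In rank one, some power of $\cE(a)$ has a non-zero section, and we take a root of
it. Let $\cE$ be semistable of rank $r\geq2$. On the bundle of lines in $\cE$,
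let $-\xi$ be the class of the tautological subbundle and $f$ the class of a
fiber. The class $\xi+bf$ is ample for rational $b>\deg\cE/r$ \cite{Miy87}. A
general complete intersection of $r-1$ large multiples of it is a smooth
irreducible curve, which is not contained in a given proper subbundle. On this
curve the tautological subbundle has degree per sheet
\[
-\xi\cdot(\xi+bf)^{r-1}=\deg\cE-(r-1)b.
\]
This is arbitrarily close to $\deg\cE/r$. Using the rank one case $r$ times
settles the semistable case.

In general let $0\to\cE'\to\cE\to\cE''\to0$ be the last step of the filtration.
Choose $a'<a$ such that all slopes exceed $-a'$. By induction, on a cover $\cE'$
and $\cE''$ contain $\cO(-a')^{r'}$ and $\cO(-a')^{r''}$ as subsheaves of full
rank. The map $H^1(\cO^{r'})\to H^1(\cE'(a'))$ is onto. So $\cE$ contains an
extension of $\cO(-a')^{r''}$ by $\cO(-a')^{r'}$. This subsheaf is semistable of
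slope $-a'$ and of full rank, and the previous case applies.
\end{proof}

For a cover $S$ put $\overline e=e_S/[S:R]$, computed at the vertex. By
Proposition \ref{rules}(4) it is unchanged by extension to a larger cover. Let
$Q$ be a graded $C[z_1,z_2]$-module of finite length, and let $0\neq c\in S$ be
homogeneous of positive degree. Then
\begin{equation}\label{values}
\overline e(S\otimes Q)=\frac{D}{N^2}\,l(Q),\qquad
\overline e\bigl(S/(c,(t_1,t_2)^a)\bigr)\leq aD\deg c.
\end{equation}
The equality follows from Proposition \ref{rules}(2),(4). The inequality follows
from part (6), applied to $c$ and the $a$-th power of a general linear form in
$t_1,t_2$.

\begin{Lemma}\label{truncation}
Let $J=(z_1,z_2)S$ and $y=n/N>0$. Then
\[
\frac{D}{N^2}\binom n2\leq\overline e(S/S_{\geq y})\leq
\overline e(S/J^n)=\frac{D}{N^2}\binom{n+1}2.
\]
\end{Lemma}

\begin{proof}
Only the first inequality needs a proof. Let $u$ be homogeneous of degree at
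least $y$. Pull back the sequence
\[
0\to\cO(-y)^{n-1}\to\cO(-y+1/N)^n\to\cO\to0,
\]
given by the generators of $J^{n-1}$, along $u:\cO(-\deg u)\to\cO$. All slopes of
the resulting bundle are at least $-\deg u$. By Lemma \ref{bundles}, on larger
covers $S'$ there are non-zero elements $c$ of arbitrarily small degree with
$cu\in J^{n-1}S'$. By \eqref{values} and subadditivity, adjoining $u$ to any ideal
containing $J^{n-1}$ does not change $\overline e$. Doing this for the generators
of $S_{\geq y}$ gives
$\overline e(S/J^{n-1})=\overline e(S/(J^{n-1}+S_{\geq y}))
\leq\overline e(S/S_{\geq y})$.
\end{proof}

\begin{Theo}\label{dimtwo}
Let $M$ be a graded $R$-module of finite length, with a presentation
\[
\bigoplus_iR(-d_i)\xrightarrow{\ \psi\ }\bigoplus_jR(-e_j)\to M\to0,
\]
and let $0\to\cS\to\mathcal T\to\mathcal Q\to0$ be the associated sequence of
bundles on $Y$. Then, for every prime $p$,
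\[
e^{(p)}_R(M)=\frac1{2\deg Y}
\bigl(\mu_{HK}(\cS)-\mu_{HK}(\mathcal T)+\mu_{HK}(\mathcal Q)\bigr).
\]
\end{Theo}

\begin{proof}
We may assume $M\neq0$. Let $\nu_1,\dots,\nu_r$ be the invariants of $\cS$, and
choose $a$ with $(t_1,t_2)^aM=0$. Fix an integer $x$ larger than all the numbers
$d_i$, $e_j+a+2$ and $\nu_h+1$. Let $0<\eta<1$ be rational.

Lemma \ref{bundles} gives a cover $S$ and a complex of graded free $S$-modules
\[
P_2=\bigoplus_hS(-\nu_h-\eta)\xrightarrow{\ \varphi\ }
P_1=\bigoplus_iS(-d_i)\xrightarrow{\ \psi\ }P_0=\bigoplus_jS(-e_j).
\]
The determinant of $\bigoplus_h\cO(-\nu_h-\eta)\to\cS$ is a non-zero element
$\delta\in S$ of degree $r\eta$. The adjugate gives a map
$\iota:\ker\psi\to P_2$ with $\iota\varphi=\delta$ and $\varphi\iota=\delta$. Let
$s_i$ be a section of $\psi$ of degree zero over $S[1/t_i]$. For large $b$ the
maps
\[
\alpha_i=t_i^b\iota(1-s_i\psi),\qquad\beta_i=t_i^b\delta s_i,\qquad
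\rho=(t_1t_2)^b\iota(s_2-s_1)
\]
have entries in $S$. They satisfy
\begin{equation}\label{homotopy}
\alpha_i\varphi=t_i^b\delta,\qquad
\varphi\alpha_i+\beta_i\psi=t_i^b\delta,\qquad
t_2^b\alpha_1-t_1^b\alpha_2=\rho\psi.
\end{equation}

Now take a sequence of larger covers $S^{(N)}$, with $N$ more and more divisible.
Consider sequences of objects in the categories of Lemma \ref{functor} whose
lengths, divided by $[S^{(N)}:R]$, are bounded. As in that lemma, measure them by
an ultralimit and divide by the objects of length zero. For rational $y>0$ put
\[
U(y)=\bigl(T(S^{(N)}/S^{(N)}_{\geq y})\bigr)_N.
\]
By Lemma \ref{truncation} this object is isomorphic to
$(T(S^{(N)}/J^{Ny}))_N$, and its length is $Dy^2/2$. By \eqref{values}, the right
exact functor $Q\mapsto T(S^{(N)}\otimes Q)$ has additive length, so it is exact.
Applying it to a truncated Koszul complex of $C[z_1,z_2]$, we find that
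\begin{equation}\label{koszul}
0\to U(y)\xrightarrow{(t_1^b,\,t_2^b)}U(y+b)^2
\xrightarrow{(t_2^b,\,-t_1^b)}U(y+2b)
\end{equation}
is exact.

For $P=\bigoplus S(-a_i)$ put $P[y]=\bigoplus U(y-a_i)$. Let $H_2,H_1,H_0$ be the
homology of
\[
0\to P_2[x]\to P_1[x]\to P_0[x]\to0.
\]
Since $J^{N(a+2)}\subseteq(t_1,t_2)^aS^{(N)}$, the object $H_0$ is
$(T(S^{(N)}\otimes M))_N$. It has length $e_R(M)$.

We claim that $\delta$ kills $H_2$ and $H_1$. We argue with elements. If
$\varphi w=0$, then $t_i^b\delta w=0$ in $P_2[x+b+r\eta]$ by \eqref{homotopy}, so
$\delta w=0$ by \eqref{koszul}. If $w\in P_1[x]$ and $\psi w=0$, then
$t_2^b\alpha_1w=t_1^b\alpha_2w$. By \eqref{koszul} there is $v\in P_2[x+r\eta]$
with $\alpha_iw=t_i^bv$ for $i=1,2$. Then $t_i^b(\varphi v-\delta w)=0$, so
$\varphi v=\delta w$, again by \eqref{koszul}. This proves the claim.

Let $Z_i\subseteq P_i[x]$ be the cycles. The kernel and the cokernel of an
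endomorphism have equal length. So for $i=1,2$,
\[
\operatorname{length}H_i\leq\operatorname{length}(Z_i/\delta Z_i)
=\operatorname{length}\ker(\delta|Z_i)
\leq\operatorname{length}(P_i[x]/\delta P_i[x]).
\]
By \eqref{values} this is $O(\eta)$, with a constant independent of the covers.
Taking the Euler characteristic gives
\[
e_R(M)=\frac D2\Bigl(\sum_j(x-e_j)^2-\sum_i(x-d_i)^2
+\sum_h(x-\nu_h-\eta)^2\Bigr)+O(\eta).
\]
Let $\eta$ tend to $0$. Rank and degree are additive in the sequence of bundles,
so the terms containing $x$ cancel. What remains is
$\frac D2(\sum e_j^2-\sum d_i^2+\sum\nu_h^2)$, which is the stated formula.
\end{proof}

\begin{Ex}
Let $Y$ be a smooth plane curve of degree $D\geq2$ and let $M=R/R_+$. The syzygy
bundle of the three coordinates is semistable, with $\nu_1=\nu_2=3/2$. So
$e^{(p)}_R(M)=3D/4$ for all $p$. For the Fermat quartic this is $3$, while the
reduction modulo $p\equiv\pm3\pmod 8$ has Hilbert-Kunz multiplicity $3+p^{-2}$
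\cite{HM93}. Hence the outer inequality in Theorem \ref{specialization} can be
strict.
\end{Ex}

\section{The limit of Hilbert-Kunz multiplicities}
Let $R$ be a standard graded domain, flat over $\Z$, of relative dimension
$d\geq1$. Let $M$ be a finitely generated $R$-module killed by a power of $R_+$.
We write $R_0,M_0$ for the fibers over $\Q$ and $R_p,M_p$ for the fibers over
$\Z/p\Z$. We denote by $e^{(p)}(M_0)$ the multiplicity of $M\otimes K_0$ at the
vertex of $R\otimes K_0$.

\begin{Cor}\label{everyprime}
For every prime $p$ we have $e^{(p)}(M_0)\leq e_{HK}(M_p)$.
\end{Cor}

\begin{proof}
The ring $R\otimes W$ is excellent, reduced, equidimensional and flat over $W$.
So its completion at $(p,R_+)$ is a model. Apply Theorem \ref{specialization} to
the lattice $M\otimes W$.
\end{proof}

\begin{Cor}\label{limittwo}
Suppose that $d=2$, that $R_0$ is normal and that $M$ is graded. Then, for every
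prime $p$,
\[
\lim_{p'\to+\infty}e_{HK}(M_{p'})=e^{(p)}(M_0)\leq e_{HK}(M_p).
\]
\end{Cor}

\begin{proof}
Almost all fibers are geometrically normal domains. By the limit theorem of
\cite[Section 4]{BC}, the limit exists and is the number in Theorem \ref{dimtwo}.
The inequality is Corollary \ref{everyprime}.
\end{proof}

The next result applies to arbitrary modules over the cones of projectively
normal toric varieties. It also applies to cones over abelian varieties embedded,
projectively normally, by a symmetric line bundle.

\begin{Theo}\label{endo}
Suppose that $R_0$ is normal and has a finite endomorphism $\phi$ which
multiplies degrees by an integer $m\geq2$. Then, for every prime $p$,
\[
\lim_{p'\to+\infty}e_{HK}(M_{p'})=e^{(p)}(M_0)
=\lim_{n\to+\infty}\frac{l(\phi^{n*}M_0)}{m^{nd}}.
\]
\end{Theo}

\begin{proof}
Fix a graded Noether normalization $A\subseteq R_0$. We first show that there are
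a constant $\mu$ and a non-zero homogeneous $g\in A$ such that
\begin{equation}\label{length}
|e(Q)-l(Q)|\leq\mu\,l(Q/gQ)
\end{equation}
for all modules $Q$ of finite length at the vertex. Here $e$ is either $e^{(p)}$,
or $e_{HK}$ over $R_{p'}$ for any large $p'$.

For $e^{(p)}$ we extend scalars to $C$ and write $R$ for $R\otimes C$. Let $S$ be
the normalization of $A$ in a Galois closure. The embeddings $\tau:R\to S$ give a
map $S\otimes_AR\to\prod_\tau S$ which is generically bijective. So there is an
$(S\otimes_AR)$-linear map in the other direction such that both composites are
multiplication by some $g$ as above. Tensor over $R$ with $Q$. By Proposition
\ref{rules},
\[
e_S(S\otimes_AQ)=[S:A]\,l(Q),\qquad
\sum_\tau e_S(S\otimes_\tau Q)=[S:A]\,e_R(Q).
\]
The cokernels of both maps are killed by $g$. Hence $|e_R(Q)-l(Q)|$ is at most
the larger of $l(Q/gQ)$ and $e_R(Q/gQ)$. Both are at most
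$e_R(R/R_+)\,l(Q/gQ)$.

In large characteristic $p'$, a discriminant $g$ multiplies $R_{p'}^{1/q}$ into
$A_{p'}^{1/q}\otimes_{A_{p'}}R_{p'}$, for all powers $q$ of $p'$
\cite[Section 6]{HH90}. This again gives two maps whose composites are $g$. The
same argument proves \eqref{length}, with $\mu$ a bound for the number of
generators of $R_{p'}$ over $A_{p'}$. We take the product of the two elements $g$
and the larger of the two constants.

The endomorphism $\phi$ has degree $m^d$, so $e(\phi^{n*}Q)=m^{nd}e(Q)$ in both
cases. If $R_0$ is generated over $\phi(R_0)$ in degrees at most $c$, then it is
generated over $\phi^n(R_0)$ in degrees at most $cm^n$. So $\phi^{n*}M_0$ has a
bounded number of generators and is killed by all forms of degree at least
$c'm^n$, for a constant $c'$. It follows that
$l(\phi^{n*}M_0/g\phi^{n*}M_0)=O(m^{n(d-1)})$. Now \eqref{length} gives
\[
e^{(p)}(M_0)=m^{-nd}\,l(\phi^{n*}M_0)+O(m^{-n}).
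\]
For fixed $n$, the lengths of $\phi^{n*}M_0$ and of its quotient by $g$ are
preserved by reduction modulo almost all primes. So the same estimate holds for
$e_{HK}(M_{p'})$ when $p'$ is large, with a constant independent of $n$ and $p'$.
Letting $n$ tend to infinity finishes the proof.
\end{proof}

In the situations of Corollary \ref{limittwo} and Theorem \ref{endo}, Theorem
\ref{specialization} has a further consequence. The perfectoid Hilbert-Kunz
multiplicities of the modules $M/pM$ converge, as $p\to+\infty$, to the same
limit. These results suggest the following question.

\begin{Que}
Is $e^{(p)}(M_0)$ always independent of $p$, and does
$e_{HK}(M_p)-e^{(p)}(M_0)$ tend to $0$?
\end{Que}

By Corollary \ref{everyprime}, a positive answer would show that the limit
Hilbert-Kunz multiplicity exists and equals $\inf_pe_{HK}(M_p)$.

\begin{thebibliography}{CLMST}
\bibitem[Art68]{Art68} M. Artin, \emph{On the solutions of analytic equations},
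Invent. Math. 5 (1968).
\bibitem[BS22]{BS22} B. Bhatt, P. Scholze, \emph{Prisms and prismatic
cohomology}, Ann. of Math. 196 (2022).
\bibitem[Bre04]{Bre04} H. Brenner, \emph{A characteristic zero Hilbert-Kunz
criterion for solid closure in dimension two}, Math. Res. Lett. 11 (2004).
\bibitem[BC]{BC} H. Brenner, A. Caminata, \emph{Generalized Hilbert-Kunz function
in graded dimension two}, arXiv:1508.05771.
\bibitem[BSt13]{BSt13} H. Brenner, A. St\"abler, \emph{Dagger closure and solid
closure in graded dimension two}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem[CLMST]{CLMST} H. Cai, S. Lee, L. Ma, K. Schwede, K. Tucker,
\emph{Perfectoid signature, perfectoid Hilbert-Kunz multiplicity, and an
application to local fundamental groups}, arXiv:2209.04046.
\bibitem[Cas26]{Cas26} J. Castillo-Rey, \emph{Limit F-invariants of the simple
singularities and the Fermat hypersurfaces}, arXiv:2609.39133.
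\bibitem[DY26]{DY26} G. Dai, X. Yang, \emph{Parameter independence for perfectoid
Hilbert-Kunz multiplicity and signature}, arXiv:2612.27797.
\bibitem[Epp73]{Epp73} H. Epp, \emph{Eliminating wild ramification}, Invent.
Math. 19 (1973); see also the Stacks Project, Tag 09F9.
\bibitem[GO08]{GO08} O. Gabber, F. Orgogozo, \emph{Sur la $p$-dimension des
corps}, Invent. Math. 174 (2008).
\bibitem[GM10]{GM10} I. Gessel, P. Monsky, \emph{The limit as $p\to\infty$ of the
Hilbert-Kunz multiplicity of $\sum x_i^{d_i}$}, arXiv:1007.2004.
\bibitem[HM93]{HM93} C. Han, P. Monsky, \emph{Some surprising Hilbert-Kunz
functions}, Math. Z. 214 (1993).
\bibitem[Hei01]{Hei01} R. Heitmann, \emph{Extensions of plus closure}, J. Algebra
238 (2001).
\bibitem[HH90]{HH90} M. Hochster, C. Huneke, \emph{Tight closure, invariant
theory, and the Brian\c{c}on-Skoda theorem}, J. Amer. Math. Soc. 3 (1990).
\bibitem[HY02]{HY02} C. Huneke, Y. Yao, \emph{Unmixed local rings with minimal
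Hilbert-Kunz multiplicity are regular}, Proc. Amer. Math. Soc. 130 (2002).
\bibitem[Lec64]{Lec64} C. Lech, \emph{Inequalities related to certain couples of
local rings}, Acta Math. 112 (1964).
\bibitem[Miy87]{Miy87} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension
of a minimal variety}, Adv. Stud. Pure Math. 10 (1987).
\bibitem[Mon83]{Mon83} P. Monsky, \emph{The Hilbert-Kunz function}, Math. Ann.
263 (1983).
\bibitem[Sei89]{Sei89} G. Seibert, \emph{Complexes with homology of finite length
and Frobenius functors}, J. Algebra 125 (1989).
\bibitem[Tri07]{Tri07} V. Trivedi, \emph{Hilbert-Kunz multiplicity and reduction
mod $p$}, Nagoya Math. J. 185 (2007).
\end{thebibliography}

\end{document}
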